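\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\core}{\operatorname{core}}

\title{Nearly Tight Impossibility Bounds for\\ Maximin Share Allocations with Few Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It may be impossible to give $n$ additive agents their maximin shares (MMS) simultaneously. Ezra and Garbuz showed that a relative loss of $\Omega((\log n)^{-2})$ can be unavoidable with only $n+O(\log n)$ items. Feige and Grinberg raised the loss to $\Omega(1/\log n)$, using $4n$ items. We study how the loss depends on the number of items.

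We construct instances with at most $n+2^{\sqrt{\log n}}$ items in which a loss of $\Omega((\log n)^{-3/2})$ is unavoidable, and we prove that the exponent $3/2$ is optimal for this number of items. More generally, with $n+k$ items and $41\log n\le k\le 2^{\sqrt{\log n}}$, the worst-case loss is
\[
\frac1{(\log n)^2}+\Bigl(\frac{\log k}{\log n}\Bigr)^3
\]
up to a factor of $O((\log\log n)^3)$. For $k=O(\log n)$ the factor is a constant, so the bound of Ezra and Garbuz is optimal for their number of items. We also obtain the loss $\Omega(1/\log n)$ with $(1+\gamma)n$ items, for every fixed $\gamma>0$. All results hold for both goods and chores.
\end{abstract}

\section{Introduction}

When items cannot be divided, an agent cannot always be promised a $1/n$ fraction of their total value. The \emph{maximin share} (MMS) of Budish~\cite{Bud11} promises her instead the value of the worst bundle in a partition of her own choosing. Kurokawa, Procaccia, and Wang~\cite{KPW18} found that these promises can conflict even when valuations are additive. Aziz, Rauchecker, Schryen, and Walsh~\cite{ARSW17} found the same for chores.

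The size of the conflict in large populations has been the subject of a series of works. Feige, Sapir, and Tauber~\cite{FST21} gave $n$-agent instances in which someone must lose a $1/n^4$ fraction of her share. Ezra and Garbuz~\cite{EG26} increased this to $\Omega((\log n)^{-2})$ for goods and chores, and Feige and Grinberg~\cite{FG26c} increased it to $\Omega(1/\log n)$. In the other direction, the loss tends to zero as $n$ grows~\cite{FG26b,LLT26}.

The last two constructions are incomparable. That of Feige and Grinberg has $4n$ items and two types of agents, and they point out that two types require more than $3n/2$ items. That of Ezra and Garbuz has $n$ types and only $n+O(\log n)$ items, which is the smallest possible order of excess~\cite{Fei26}. This suggests the following question.
\begin{quote}
\emph{How large a loss can be forced with $n$ agents and $n+k$ items?}
\end{quote}
We answer it, up to powers of $\log\log n$, for all $41\log n\le k\le2^{\sqrt{\log n}}$.

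\subsection{Model}

There are $n$ agents and a finite set of indivisible items. An allocation partitions all the items into $n$ possibly empty bundles, one per agent. Each agent has a nonnegative additive function on the items, which measures value in the case of goods and cost in the case of chores.

\paragraph{Maximin share.}
For goods, an agent's MMS is the maximum, over partitions into $n$ bundles, of her smallest bundle value. For chores, it is the minimum, over such partitions, of her largest bundle cost.

\paragraph{MMS approximation.}
An allocation has \emph{loss} at most $\eta$ if every agent has value at least $1-\eta$ times her MMS (goods), or cost at most $1+\eta$ times her MMS (chores). Let $\delta(n,k)$ be the infimum of the $\eta\ge0$ for which every instance with $n$ agents and at most $n+k$ items has such an allocation. This defines one quantity for goods and one for chores, and \emph{every statement about $\delta(n,k)$ below applies to both}. They are nondecreasing in $k$ and at most $1$ (for chores, by~\cite{ARSW17}). Logarithms are to base $2$, except for $\ln$.

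In this notation, for large $n$, the known bounds are
\begin{equation}\label{eq:known}
\delta(n,40\lceil\log n\rceil)=\Omega((\log n)^{-2})\ \ \text{\cite{EG26}},
\qquad
\delta(n,3n)=\Omega(1/\log n)\ \ \text{\cite{FG26c}}.
\end{equation}

\subsection{Our Contribution}

\paragraph{Stronger impossibility bounds.}
Our first result improves the exponent of Ezra and Garbuz from $2$ to $3/2$ with $n^{o(1)}$ extra items.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$,
\[
\delta\bigl(n,2^{\sqrt{\log n}}\bigr)=\Omega\bigl((\log n)^{-3/2}\bigr).
\]
More generally, $\delta(n,k)=\Omega((\log k/\log n)^3)$ whenever $(\log n)^2\le k\le2^{\sqrt{\log n}}$.
\end{theorem}

As in~\cite{EG26}, we force two bundles to be acceptable to only one agent, the same for both. In that construction, each item of these bundles reveals about one bit of her identity. In ours, each item reveals $\Theta(\log k)$ bits, so the bundles need fewer items. A simpler construction reduces the number of items in the theorem of Feige and Grinberg.

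\begin{theorem}\label{thm:linear}
For every fixed $\gamma>0$ and every sufficiently large $n$, $\delta(n,\gamma n)=\Omega_\gamma(1/\log n)$.
\end{theorem}

\paragraph{Matching guarantees.}
The additional items in Theorem~\ref{thm:main} are necessary. We prove two guarantees.

\begin{theorem}\label{thm:square}
For all integers $n\ge2$ and $k\ge1$,
\[
\delta(n,k)=O\left(\Bigl(\frac{\log(2+k/\log n)}{\log n}\Bigr)^2\right).
\]
\end{theorem}

\begin{theorem}\label{thm:cube}
For every sufficiently large $n$ and every integer $k\ge2$,
\[
\delta(n,k)=O\left(\Bigl(\frac{\log\log n}{\log n}\Bigr)^2+\Bigl(\frac{\log k\cdot\log\log n}{\log n}\Bigr)^3\right).
\]
\end{theorem}

Combining Theorems~\ref{thm:main}, \ref{thm:square}, and~\ref{thm:cube} with the first bound in~\eqref{eq:known} gives the trade-off.

\begin{corollary}\label{cor:tradeoff}
Let $n$ be sufficiently large, let $41\log n\le k\le2^{\sqrt{\log n}}$, and put $f=(\log n)^{-2}+(\log k/\log n)^3$. Then
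\[
\Omega(f)\le\delta(n,k)\le O\bigl(f\cdot(\log\log n)^3\bigr).
\]
If also $k=O(\log n)$, then $\delta(n,k)=\Theta((\log n)^{-2})$.
\end{corollary}

Thus the exponent stays at $2$ until $\log k$ reaches about $(\log n)^{1/3}$, and then falls to $3/2$ at $\log k=\sqrt{\log n}$. We do not determine the exponent for larger sublinear $k$, and we do not improve the order $1/\log n$ for unrestricted $k$.

\subsection{Further Related Work}

\paragraph{General guarantees.}
With no restriction on the number of items, Feige and Grinberg~\cite{FG26b} bound the loss for goods by $O(\log\log n/\sqrt{\log n})$. Lin, Liu, Tao, Wu, and Zhang~\cite{LLT26} bound the loss for chores by $O((\log\log n/\log n)^{1/24})$.

\paragraph{Few items.}
Exact MMS allocations exist for large $n$ when $k$ is constant~\cite{Hum23}, and even when $k\le c\log n$ for a suitable $c>0$~\cite{Fei26}. The sharp constant for this threshold appears in~\cite{EGMMS26}. Approximate allocations with fewer than $2n$ goods are studied in~\cite{FG26a}.

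\subsection{Preliminaries}

We describe our hard instances in a form that covers goods and chores at once. It abstracts the use of common weights, small corrections, and singleton padding in~\cite{EG26,FG26c}.

A \emph{packing system} for $n$ agents has a set $E$ of \emph{pieces} with positive integer weights $W$, and at most $n$ \emph{anchors} with positive integer \emph{demands}. A \emph{packing} distributes all the pieces among the anchors so that the weight at each anchor equals its demand. Each agent $a$ has an additive \emph{penalty} $\pi_a$ on $E$, with nonnegative integer values, and a \emph{reference packing}. Her \emph{budget} $b_a(z)$ at anchor $z$ is her penalty for the pieces that her reference packing places there. A \emph{solution} is a packing together with a different \emph{owner} for each anchor, such that each owner's penalty for the pieces at her anchor is within her budget there.

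\begin{lemma}\label{lem:system}
Let $D,U$ be positive integers. If a packing system has no solution, its demands are at most $D$, and its budgets are less than $U$, then $\delta(n,|E|)\ge1/((2D+2)U)$.
\end{lemma}
\begin{proof}
Add anchors of demand and budget zero until there are $n$ anchors. The items are the pieces and the anchors. Put $T=2D+2$, and give each anchor weight $T$ minus its demand. Every anchor then weighs at least $T/2+1$, and the total weight is $nT$. For a piece $g$ and an anchor $z$, define values
\[
v_a(g)=UW(g)-\pi_a(g),\qquad v_a(z)=UW(z)+b_a(z),
\]
and define costs by $c_a=2UW-v_a$. These are positive integers. The reference packing gives $n$ bundles of value and cost $UT$, so every MMS equals $UT$.

Suppose that an allocation has loss zero. For goods, a bundle of weight less than $T$ has at most one anchor and hence value less than $UT$. For chores, every anchor costs more than $UT/2$, so each bundle has at most one anchor; if such a bundle weighs more than $T$, it costs more than $UT$. In both cases, averaging shows that every bundle weighs exactly $T$. Each bundle therefore has exactly one anchor, and the allocation yields a solution, a contradiction. By integrality, every allocation misses some agent's share by at least $1$.
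\end{proof}

We also use the doubling gadget of Feige and Grinberg~\cite{FG26c}, which we call an \emph{amplifier}. An amplifier of height $\ell\ge1$ has pieces at \emph{levels} $0,\dots,\ell$, each with a \emph{shape} in $\{0,1,3\}$. Level $i$ has $3\cdot2^i$ pieces of shape $1$, said to be of \emph{kind} $0$. It also has $2\cdot2^i$ pieces of shape $0$ and $2^i$ of shape $3$, said to be of kind $1$. A \emph{triple} is a set of three pieces whose shapes sum to $3$. Its shapes are $(1,1,1)$ or $(0,0,3)$, so its pieces are all of one kind.

The amplifier has the following \emph{sockets}: one \emph{root}, $3\cdot2^{i-1}$ \emph{links} of step $i$ for each $1\le i\le\ell$, and $2^\ell$ \emph{terminals}. A \emph{filling} partitions its pieces into triples, one per socket. The next lemma is essentially from~\cite{FG26c}; the appendix contains a proof.

\begin{lemma}\label{lem:amp}
\textup{(a)} For each kind, there is a filling in which the root has levels $(0,0,0)$, the links of step $i$ have levels $(i-1,i,i)$, and the terminals hold exactly the level-$\ell$ pieces of that kind.

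\textup{(b)} Suppose that in a filling the root has level sum $0$ and, for all $i$, every link of step $i$ has level sum at most $3i-1$. Then the terminals hold exactly the level-$\ell$ pieces of one kind.
\end{lemma}

\section{Asymptotic Hardness with Few Items}\label{sec:hard}

\subsection{Description of the Instance}

Let $r\ge w\ge1$ be integers with $50r8^w\le n\le2^{rw}$. Give the agents distinct \emph{types} $a=(a^0,\dots,a^{r-1})$, where $a^h\in\{0,1\}^w$. Put
\[
\rho=25r,\qquad H=4(2^w-1),\qquad \ell_j=3w+3-2j,\qquad m_j=2^{\ell_j-1}\quad(1\le j\le w).
\]
Since $m_w\ge H$ and $m_j=4m_{j+1}$, we have
\begin{equation}\label{eq:nested}
H+2\sum_{i>j}m_i\le m_j\qquad(1\le j\le w).
\end{equation}

\paragraph{Pieces and anchors.}
There are two special anchors $P$ and $Q$, and $r$ \emph{modules} indexed by $0\le h<r$. Module $h$ has three parts.
\begin{itemize}
\item Amplifiers $1,\dots,w$, where amplifier $j$ has height $\ell_j$. Every socket is an anchor. Of the $2m_j$ terminals of amplifier $j$, half have \emph{side} $0$ and half have side $1$.
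\item Two \emph{lanes}, numbered $0$ and $1$. Each is an ordered list of $H+3\sum_jm_j$ pieces.
\item Four \emph{rows}, numbered $2h+1$, $2h+2$, $2r+2h+1$, and $2r+2h+2$. Row $e$ has pieces $(e,i)$ for $0\le i<2^w$, called \emph{outputs}, and anchors $K_{e,i}$ for $1\le i<2^w$, called \emph{keepers}. Thus the module has $H$ keepers.
\end{itemize}
As $\sum_jm_j\le\frac43\cdot8^w$, a module has at most $30\sum_jm_j+12\cdot2^w\le50\cdot8^w$ pieces. There are fewer anchors than pieces, so there are at most $n$ anchors.

\paragraph{Weights and demands.}
An output has weight $1$. Any other piece of module $h$ has weight $2(6rc+h)$, where
\[
c=\begin{cases}
20^3+s&\text{for an amplifier piece of shape }s,\\
20^3+20&\text{for a piece of lane }0,\\
20^3+20^2&\text{for a piece of lane }1.
\end{cases}
\]
The demand of an anchor is the weight of the following \emph{prescribed contents}, with all pieces other than outputs taken from its own module.
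\[
\begin{array}{l|l}
\text{anchor}&\text{prescribed contents}\\\hline
\text{root or link}&\text{a triple}\\
\text{terminal of side }\sigma&\text{a triple, two pieces of lane }\sigma\text{, one piece of lane }1-\sigma\\
\text{keeper}&\text{one piece of each lane, one output}\\
P\text{ or }Q&2r\text{ outputs}
\end{array}
\]
All demands are $O(r)$.

\paragraph{Penalties.}
Fix a type $a$ and a module $h$, and write $u=a^h$.

A level-$i$ piece of amplifier $j$ has penalty $10\rho j+i$. If $i=\ell_j$, we add $2\rho$ when its kind is $u_j$, and $3\rho$ otherwise.

Starting from the front, cut lane $\sigma$ into consecutive \emph{segments} $1,\dots,w+1$. Segment $j\le w$ has $2m_j$ pieces if $u_j=\sigma$, and $m_j$ pieces otherwise. Segment $w+1$ has $H$ pieces. The remaining pieces are \emph{spare}. A piece in segment $j$ has penalty $j$, and a spare piece has penalty $\rho$.

Let $\bar u$ be the integer with binary digits $u$. For a row $e$ of the module, let $p_e(a)=\bar u$ if $e$ is odd, and $p_e(a)=2^w-1-\bar u$ if $e$ is even. Output $(e,i)$ has penalty
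\[
\pi_a(e,i)=\begin{cases}4e&\text{if }i<p_e(a),\\4e+1&\text{if }i=p_e(a),\\4e+3&\text{if }i>p_e(a).\end{cases}
\]

\paragraph{Reference packing.}
Fill amplifier $j$ as in Lemma~\ref{lem:amp}(a), with kind $u_j$ at the terminals. Its terminals of side $u_j$ share segment $j$ of the two lanes, and the keepers share segment $w+1$. The other terminals share the spare pieces, whose number in each lane is exactly what they need. Keeper $K_{e,i}$ takes output $(e,i-1)$ if $i\le p_e(a)$, and $(e,i)$ otherwise. The remaining output $(e,p_e(a))$ goes to $P$ if $e\le2r$, and to $Q$ otherwise. The resulting budgets are:
\[
\begin{array}{l|l}
\text{anchor}&\text{budget}\\\hline
\text{root of amplifier }j&30\rho j\\
\text{its links of step }i<\ell_j&30\rho j+3i-1\\
\text{its links of step }\ell_j&30\rho j+3\ell_j-1+6\rho\\
\text{its terminals of side }u_j&30\rho j+3\ell_j+6\rho+3j\\
\text{its terminals of side }1-u_j&30\rho j+3\ell_j+9\rho\\
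K_{e,i}&2(w+1)+4e+3\cdot\ind[i>p_e(a)]\\
P&\sum_{e\le2r}(4e+1)\\
Q&\sum_{e>2r}(4e+1)
\end{array}
\]
Budgets in amplifier $j$ are less than $30\rho j+10\rho$, and keepers' budgets are less than $\rho$. All budgets are less than $1000r^2$.

\paragraph{Intuition of the construction.}
Each amplifier commits all its terminals to one bit, and together these bits form a type $x$. In each module, the terminals use up an initial part of the two lanes. What remains is affordable to a keeper only if her type agrees with $x$ on all $w$ bits of the module. Such keepers take the cheap outputs, so the position of the output left in a row records these $w$ bits. An agent who disagrees with $x$ on a module saves $1$ in one row of a pair and pays $2$ more in the other. Hence both $P$ and $Q$ need an owner of type $x$.

\subsection{Necessary Conditions for a Solution}

Suppose that the system has a solution, and fix one.

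\begin{lemma}\label{lem:contents}
Every anchor holds its prescribed contents. Its pieces other than outputs come from its own module.
\end{lemma}
\begin{proof}
Every piece other than an output has even weight greater than $2r$. So $P$ and $Q$ hold $2r$ outputs each, and every keeper, having odd demand, holds at least one. This accounts for all $4r2^w$ outputs. Thus every anchor holds its prescribed number of outputs.

The other pieces at an anchor have total weight at most $12r\cdot50401$, whereas seven such pieces weigh at least $12r\cdot56000$. So there are at most six of them. Their module indices sum to less than $6r$, and adding their numbers $c$ in base $20$ causes no carry. Their total weight therefore determines their number, the number from each lane, the sum of their shapes, and the sum of their module indices.

The anchors of module $0$ have index sum zero. They therefore hold only pieces of module $0$, apart from outputs, and by counting they hold all of them. The same argument applies in turn to modules $1,2,\dots,r-1$.
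\end{proof}

\begin{lemma}\label{lem:bits}
For every module $h$ and amplifier $j$ there is a bit $x^h_j$ with the following property. Every terminal of side $x^h_j$ has an owner $a$ with $a^h_j=x^h_j$, whose total penalty for its three lane pieces is at most $3j$.
\end{lemma}
\begin{proof}
An anchor of amplifier $j$ has budget less than $10\rho(3j+1)$, so the amplifier indices in its triple sum to at most $3j$. The anchors of amplifier $1$ thus use only that amplifier's pieces in their triples, and exhaust them. By induction, the solution induces a filling of every amplifier.

The budgets force level sum $0$ at the root and at most $3i-1$ at a link of step $i<\ell_j$. Three pieces of level $\ell_j$ have penalty at least $30\rho j+3\ell_j+6\rho$, which no link of step $\ell_j$ can afford. Such a link therefore has level sum at most $3\ell_j-1$. By Lemma~\ref{lem:amp}(b), the terminals hold level-$\ell_j$ pieces of a single kind $x^h_j$.

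An owner with $a^h_j\ne x^h_j$ would pay $30\rho j+3\ell_j+9\rho$ for a terminal's triple and a positive amount for its lane pieces, exceeding her budget. So $a^h_j=x^h_j$. At a terminal of side $x^h_j$, the triple leaves exactly $3j$ of her budget.
\end{proof}

These bits form a vector $x=(x^0,\dots,x^{r-1})$. We define its segments and the numbers $p_e(x)$ as for a type. Call a terminal of amplifier $j$ in module $h$ \emph{active} if its side is $x^h_j$.

\begin{lemma}\label{lem:keepers}
The owner $a$ of a keeper $K_{e,i}$ in module $h$ satisfies $a^h=x^h$. Her penalty for its output is at most $4e+3\cdot\ind[i>p_e(x)]$.
\end{lemma}
\begin{proof}
We show by induction on $j\le w+1$ that the active terminals of amplifiers $1,\dots,j-1$ hold exactly the first $j-1$ segments of $x$ in both lanes. This is trivial for $j=1$. Assume it for $j$. Let $z$ be an active terminal of amplifier $j$ if $j\le w$, and a keeper if $j=w+1$. Its owner $a$ pays less than $\rho$ for its lane pieces, so none of them is spare for her.

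Suppose that $a^h$ first differs from $x^h$ at a position $t<j$, and consider lane $x^h_t$. The first $t-1$ segments of $a$ and $x$ coincide. Segment $t$ has $2m_t$ pieces for $x$ and only $m_t$ for $a$. By~\eqref{eq:nested}, the later segments of $a$ have at most $m_t$ pieces in total. Thus all her segments in this lane lie within the first $t$ segments of $x$, which earlier terminals hold. This is impossible, because $z$ holds a piece of each lane.

So $a^h$ and $x^h$ agree before position $j$, and each lane piece at $z$ has penalty at least $j$ for $a$. If $j\le w$, Lemma~\ref{lem:bits} shows that all three have penalty exactly $j$ and lie in segment $j$ of $x$. The $m_j$ active terminals exhaust these $3m_j$ pieces, which completes the induction step. If $j=w+1$, then $a^h=x^h$, and the two lane pieces use at least $2(w+1)$ of the keeper's budget.
\end{proof}

\begin{proposition}\label{prop:nosolution}
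The packing system has no solution.
\end{proposition}
\begin{proof}
Continue with the fixed solution. Order the outputs lexicographically; every agent's penalty is nondecreasing in this order. Let $o_1\prec\dots\prec o_{4r}$ be the outputs at $P$ and $Q$, and put $s_e=(e,p_e(x))$.

There are $(e-1)2^w+p_e(x)$ outputs before $s_e$. By Lemma~\ref{lem:keepers}, every keeper of an earlier row holds one of them, and so does every $K_{e,i}$ with $i\le p_e(x)$. At most $e-1$ are left, so
\begin{equation}\label{eq:leftover}
o_e\succeq s_e\qquad(1\le e\le4r).
\end{equation}

Consider any agent $a$. If $a^h\ne x^h$, then $p_e(x)<p_e(a)$ in one of the rows $2h+1,2h+2$, and $p_e(x)>p_e(a)$ in the other. The same holds for the other pair of rows of module $h$. Writing $\Delta(a)=|\{h:a^h\ne x^h\}|$, we obtain
\begin{equation}\label{eq:mismatch}
\sum_{e\le2r}\pi_a(s_e)=b_a(P)+\Delta(a),\qquad
\sum_{e>2r}\pi_a(s_e)=b_a(Q)+\Delta(a).
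\end{equation}

The $e$th output at $P$ is no earlier than $o_e$. By~\eqref{eq:leftover} and~\eqref{eq:mismatch}, the owner of $P$ has type $x$, and her $e$th output has penalty exactly $4e+1$. In particular, all her outputs lie in the first $2r$ rows. By~\eqref{eq:leftover}, they must be $o_1,\dots,o_{2r}$. Hence $Q$ holds $o_{2r+1},\dots,o_{4r}$, and the same two equations show that its owner has type $x$ as well. But different agents have different types.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w=\lfloor(\log k)/7\rfloor$ and $r=\lceil(\log n)/w\rceil$. For large $n$ we have $r\ge w\ge1$ and $n\le2^{rw}$. Moreover,
\[
50r8^w\le100k^{1/2}k^{3/7}\le k\le n.
\]
The system has at most $k$ pieces, demands $O(r)$, and budgets $O(r^2)$. Lemma~\ref{lem:system} and Proposition~\ref{prop:nosolution} give $\delta(n,k)=\Omega(r^{-3})=\Omega((\log k/\log n)^3)$.
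\end{proof}

\section{Asymptotic Hardness with a Small Linear Excess}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Assume $\gamma\le1$, and fix $w\ge1$ with $48w\le\gamma2^w$. Let $n\ge2^w$. Give each agent a type $u\in\{0,1\}^w$, using each type at most $\lceil n/2^w\rceil$ times. Let $\ell$ be the least integer with $2^\ell>\lceil n/2^w\rceil$.

Take $w$ amplifiers of height $\ell$. They have at most $12w2^\ell\le\gamma n$ pieces. Roots and links are anchors. For each $t\le2^\ell$, merge the $t$th terminals of all the amplifiers into one anchor. With $L=10w$, give a piece of shape $s$ in amplifier $j$ the weight
\[
L^{2w}+L^{2j-1}+sL^{2j-2}.
\]
A root or link demands the weight of a triple of its amplifier. A merged anchor demands the weight of one triple from each amplifier. No anchor can hold more than $3w$ pieces, so there are no carries in base $L$ below the leading term. Every packing therefore induces a filling of every amplifier.

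For type $u$, a piece of level $i<\ell$ has penalty $i$. A level-$\ell$ piece of amplifier $j$ has penalty $\ell+2$ if its kind is $u_j$, and $\ell+3$ otherwise. The reference packing uses Lemma~\ref{lem:amp}(a) with kind $u_j$ in amplifier $j$. The budgets are $0$ at a root, $3i-1$ at a link of step $i<\ell$, $3\ell+5$ at a link of step $\ell$, and $w(3\ell+6)$ at a merged anchor.

In a solution, no link can afford three pieces of level $\ell$, so Lemma~\ref{lem:amp}(b) applies. Let $x_j$ be the kind at the terminals of amplifier $j$. Only agents of type $x$ can afford a merged anchor, and there are fewer than $2^\ell$ of them. So there is no solution. Apply Lemma~\ref{lem:system} with $D=O_\gamma(1)$ and $U=O_\gamma(\log n)$.
\end{proof}

\section{A Tight Guarantee for a Logarithmic Excess}

\subsection{Reduced Instances}

Let $1\le k\le n$. Add zero items until there are exactly $n+k$ items. An agent with MMS zero accepts every bundle, so we may replace her by any agent with positive MMS. Scale all shares to $1$, and choose MMS partitions with no empty bundle. By lowering values or raising costs, we may assume that each bundle in an agent's partition has value or cost exactly $1$ for her.

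We may also assume that all agents rank the items identically~\cite{BL16}. Indeed, sort each agent's items from best to worst. Given an allocation of the positions, let their owners pick, in order, their favorite remaining items in the original instance. No agent is worse off.

Each agent's partition has at least $n-k$ singletons. We may therefore set aside $n-k$ items that have value or cost $1$ for everyone. What remains is a \emph{reduced instance} with $2k$ items. Each of the $n$ agents has a \emph{size} function $s_a$ and a partition into $k$ bundles of size $1$. Her \emph{utility} is $u_a=\sigma s_a$, where from now on $\sigma=1$ for goods and $\sigma=-1$ for chores. All utilities are nonincreasing in the common order.

To prove $\delta(n,k)\le\eta$, it suffices to divide these $2k$ items among $k$ distinct agents so that each has utility at least $\sigma-\eta$. The other agents take the items set aside.

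\subsection{Partitions with Few Intervals}

The next lemma uses iterated rounding in the manner of Beck and Fiala~\cite{BF81} and of Kir\'aly, Lau, and Singh~\cite{KLS12}.

\begin{lemma}\label{lem:intervals}
Let $t\ge1$ be an integer. Every agent in a reduced instance has a partition into $k$ bundles such that each bundle has size within $3/t^2$ of $1$ and is a union of at most $6t$ intervals. Within each bundle, the items of size less than $1/t^2$ form a single, possibly empty, interval.
\end{lemma}
\begin{proof}
Reverse the order if necessary, so that sizes are nonincreasing. Start from a partition into bundles of size $1$.

Let $\tau_i$ be the total size of the items smaller than $1/t^2$ in bundle $i$. Cut the interval of all such items at the last positions where its running sum is at most $\tau_1$, at most $\tau_1+\tau_2$, and so on. Give the $i$th part to bundle $i$. This changes each bundle's size by less than $1/t^2$.

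Make each item larger than $1/t$ a \emph{block} by itself. Divide the remaining items into at most $t$ intervals, also called blocks, within which sizes differ by at most $1/t^2$. Each nonempty intersection of a bundle and a block becomes a \emph{claim} $c$ of that bundle on that block. Its \emph{count} $n_c$ is initially its number of items, and its \emph{amount} $y_c$ is initially their total size. A bundle has fewer than $2t$ claims, each of count at most $t^2$.

\paragraph{The invariant.}
For a block $I$, let $f_I(j)$ be the total size of its first $j$ items. We maintain that the counts on $I$ sum to $|I|$, and that every set $S$ of claims on $I$ satisfies
\begin{equation}\label{eq:base}
\sum_{c\in S}y_c\le f_I\Bigl(\sum_{c\in S}n_c\Bigr),
\end{equation}
with equality for the set of all claims on $I$. In particular, a claim of count $1$ has an amount between the smallest and largest size in its block.

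A claim is \emph{floating} if its block has another claim. A bundle is \emph{settled} if it has at most two floating claims and each of them has count $1$. While there is a floating claim, perform one of the following steps.

\paragraph{Splitting a claim.}
Suppose that an unsettled bundle has at most two floating claims. Split the one with the largest count into claims of counts $\lfloor n_c/2\rfloor$ and $\lceil n_c/2\rceil$, dividing its amount proportionally. Concavity of $f_I$ preserves~\eqref{eq:base}.

\paragraph{Splitting a block.}
Otherwise, let $F$ be the number of floating claims. At most $F/2$ blocks have floating claims, and at most $F/3$ bundles are unsettled. Hence there is a nonzero direction in which to change the floating amounts while preserving the total of every block and every unsettled bundle. Move in this direction, possibly by distance zero, until~\eqref{eq:base} is tight for a nonempty proper set $S$ of claims on some block. This must happen because some amount increases.

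Split that block after its first $\sum_{c\in S}n_c$ items. Place $S$ on the first part and the other claims on the second. The invariant on the second part follows by adding $S$ to a set of claims and subtracting the equality for $S$.

\paragraph{Conclusion.}
Each step increases the number of claims or of blocks, so the process ends. Each block then has one claim, whose amount is the size of the block. Give the block to the bundle that claims it.

A bundle's total amount is constant until it is settled. After that, only its at most two floating claims can change, each by at most $1/t^2$. Two successive splits of a bundle's claims halve its largest floating count, rounding up. So it undergoes at most $2\lceil\log t^2\rceil\le4t-2$ splits and ends with at most $6t$ intervals in total.
\end{proof}

\subsection{Putting It All Together}

We finish by counting bundles that many agents share, in the spirit of~\cite{Hum23}.

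\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $\lambda=\log(2+k/\log n)$ and $t=\lfloor\log n/(500\lambda)\rfloor$. If $t=0$, the claim follows from $\delta(n,k)\le1$. Otherwise $t\ge\log n/(1000\lambda)$ and $k\le2^\lambda\log n<n^{3/4}$.

Pass to a reduced instance, and let each agent choose a partition from Lemma~\ref{lem:intervals}. A union of at most $6t$ intervals is determined by the at most $12t$ positions where membership changes. The number of such sets is at most
\[
\binom{2k+12t}{12t}\le\Bigl(e\Bigl(1+\frac k{6t}\Bigr)\Bigr)^{12t}\le(167e\lambda2^\lambda)^{12t}\le2^{120t\lambda}\le n^{1/4}.
\]
Call a set \emph{rare} if fewer than $k$ agents have it in their partitions. Fewer than $kn^{1/4}<n$ agents have a rare bundle, so some agent has none. Assign her $k$ bundles, one at a time, to distinct agents who have them in their own partitions. The loss is at most $3/t^2=O((\lambda/\log n)^2)$.
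\end{proof}

\section{A Nearly Tight Guarantee for a Larger Excess}

Let $q\ge4$ be a power of $4$. Throughout this section,
\[
d=q^3,\qquad\eps=1/d,\qquad w=\lceil\log2k\rceil.
\]

\begin{proposition}\label{prop:cube}
There is an absolute constant $C$ such that, if $\log n\ge C(\sqrt d+qw)\log(dw)$, then $\delta(n,k)\le7\eps$.
\end{proposition}

The preceding proof would spend $w$ bits on each of $O(\sqrt d)$ intervals. Here we record only $O(q\log q)$ positions exactly. Two agents with the same record may then want different items, and we use their disagreement to arrange an exchange.

We need two combinatorial lemmas, proved in the appendix. Put $R=8q\log(8q)$, so that $R=O(\sqrt d)$.

\begin{lemma}\label{lem:tuning}
Any $R$ numbers in $[0,1/q]$ with pairwise differences at least $\eps$ contain a subset $\mathcal T$, with sum $\tau$, such that every closed subinterval of $[\tau/2-4/q,\tau/2+4/q]$ of length $1/q^2$ contains a subset sum of $\mathcal T$.
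\end{lemma}

\begin{lemma}\label{lem:balanced}
There is an absolute constant $C'$ with the following property. Every family of at least $2^{C'(N+w(q+\log(2Nw)))}$ distinct vectors in $\{0,\dots,2^w-1\}^N$ contains $z,z'$ such that each of $\{i:z_i<z'_i\}$ and $\{i:z_i>z'_i\}$ has at least $\max\{4q,d_H(z,z')/200\}$ elements. Here $d_H$ is the Hamming distance.
\end{lemma}

\subsection{Deadlines and Chunks}

Work in a reduced instance. An item is \emph{medium} for an agent if its size is in $[\eps,1/q]$. Her medium items form an interval. Retain at least $n/(2k+1)^2$ agents who have the same interval, and number its items $1,2,\dots$ from best to worst. Only these agents are considered below.

Each agent $a$ takes a partition from Lemma~\ref{lem:intervals} with $t=\sqrt d$. Every bundle has at most $2d$ medium items. She rounds her utilities for medium items down to multiples of $\eps^2$. From now on, $u_a$ and $s_a=|u_a|$ refer to the rounded numbers. Each bundle has utility at least $\sigma-5\eps$ and size at most $2$.

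For a medium item $g$, she defines its \emph{grade}, \emph{origin}, and \emph{depth} by
\[
l(g)=\lfloor-u_a(g)/\eps\rfloor,\qquad
o(g)=|\{g'\text{ medium}:l(g')\le l(g)-2\}|,\qquad
y(g)=g-o(g).
\]
Every medium item $g'\le o(g)$ has $u_a(g')\ge u_a(g)+\eps$.

As in~\cite{FG26a,LLT26}, we replace an item by a request for any item up to a deadline. Divide the medium items into consecutive groups of $2d$, ignoring a final incomplete group. Any $j$ groups meet at least $j$ of her bundles. By Hall's theorem, she can choose one \emph{donor} item in each group, with at most one donor per bundle.

A donor's \emph{deadline} $D_a(g)$ is the last medium item of grade at most $l(g)+1$. Every other medium item has deadline
\[
D_a(g)=g-\lfloor y(g)/(8d)\rfloor.
\]

\begin{lemma}\label{lem:deadlines}
There is a permutation $\phi_a$ of the medium items with $\phi_a(g)\le D_a(g)$ for all $g$.
\end{lemma}
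\begin{proof}
It suffices to show that, for each $p$, at most $p$ items have deadline at most $p$. This is clear unless some $g>p$ has $D_a(g)\le p$. Take the last such $g$. It is not a donor, and $j=\lfloor y(g)/(8d)\rfloor\ge g-p$. Thus at most $j$ items after $p$ have deadline at most $p$.

The interval $(o(g),p]$ has at least $8dj-j\ge6dj$ items, so it contains at least $j$ complete groups. Their donors have grade at least $l(g)-1$, and hence deadline at least $g>p$. They compensate for the items after $p$.
\end{proof}

The \emph{body} of a bundle is its set of medium items other than the donor. Its \emph{core} consists of its non-medium items and the deadline of its donor, if it has one. Number the bundles of $a$ so that their bodies $X^a_1,\dots,X^a_k$ have nondecreasing sizes. Replacing a donor by its deadline loses less than $2\eps$, so
\begin{equation}\label{eq:core}
u_a(\core^a_i)+u_a(X^a_i)\ge\sigma-7\eps.
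\end{equation}
A core has at most $2q$ large items, one interval of small items, and one deadline. It can be specified with $O(qw)$ bits.

A \emph{chunk} is an interval of non-donor medium items of one grade, with total size at most $1/q$. It has at most $d$ items. A body meets $O(\sqrt d)$ grades, because $j$ items of different grades have total size at least $\eps j(j-1)/2$. Cutting its intervals at changes of grade, and then $O(q)$ more times to limit sizes, divides each body into at most $N_0=O(\sqrt d)$ chunks.

For a chunk with first item $p$, let $Y$ be the least power of two with $Y\ge y(p)+d$, and let $G=\max\{1,Y/(32d)\}$. Its \emph{address} is $z=\lfloor o(p)/Y\rfloor<2^w$. Its \emph{label} consists of its grade, its number of items, its size, $Y$, and $\lfloor(p-zY)/G\rfloor$. Since $0<p-zY<2Y$, a label can be specified with $O(\log(dw))$ bits.

\begin{lemma}\label{lem:compare}
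Let $c$ be a chunk of $a$ with address $z$. Suppose that agent $b$ has a chunk with the same label and address $z'\ge z$. Then
\[
\sum_{g\in c}u_b(D_a(g))\ge u_a(c)+\eps\cdot\ind[z<z'].
\]
\end{lemma}
\begin{proof}
Let $p,p'$ be the first items of the two chunks. If $G>1$, then $Y\ge64d$ and $y(p)>Y/2-d\ge8dG$. So in every case $D_a(g)\le g-(G-1)$ for $g\in c$. Equality of the labels gives $p-zY\le p'-z'Y+G-1$. Hence, for $0\le j<|c|$,
\[
D_a(p+j)\le p'+j-(z'-z)Y.
\]
This deadline is no later than the corresponding item of $b$'s chunk. If $z<z'$, it is no later than her origin for that item, so it is better for her by at least $\eps$. Finally, her utility for her own chunk is $u_a(c)$, as the labels agree.
\end{proof}

\subsection{The Exchange Step}

Let $N=800(N_0+2R+1)=O(\sqrt d)$. A \emph{state of stage $i$} for agent $a$ is a set $X\subseteq X^a_1\cup\dots\cup X^a_i$ that can be divided into at most $N$ chunks and satisfies
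\[
0\le u_a(X)-u_a(X^a_i)\le1/q^2.
\]
In particular, $X^a_i$ is such a state. Given a state $X$ of stage $i<k$, another agent $b$ \emph{can help} $a$ if there is a set $S\subseteq X\cup X^a_{i+1}$ such that $(X\cup X^a_{i+1})\setminus S$ is a state of stage $i+1$ and
\begin{equation}\label{eq:help}
u_b(\core^a_i)+\sum_{g\in S}u_b(D_a(g))\ge\sigma-7\eps.
\end{equation}

\begin{lemma}\label{lem:help}
There is an integer $B=O((\sqrt d+qw)\log(dw))$ such that, among any $2^B$ agents with given states of the same stage $i<k$, one can help another.
\end{lemma}
\begin{proof}
Divide the state of each agent $a$ into at most $N$ chunks, and her next body $X^a_{i+1}$ into at most $N_0$ chunks. If her state meets at least $2R$ grades, it contains $R$ items whose sizes differ pairwise by at least $\eps$. In this case, choose a \emph{tuning set} $\mathcal T$ among them by Lemma~\ref{lem:tuning}, and make each of its items a separate chunk. Call all other chunks \emph{ordinary}. The state has $N'\le N+R$ ordinary chunks.

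Her \emph{record} contains $\core^a_i$ and three lists of labels: those of the ordinary chunks of the state, of the chunks of the next body, and of the tuning chunks. It also contains the addresses of the tuning chunks. If her state meets fewer than $2R$ grades, it contains instead the origins of those grades.

A record takes $O((\sqrt d+qw)\log(dw))$ bits. Choose $B$ so that the number of agents sharing some record is at least the threshold of Lemma~\ref{lem:balanced} for dimension $N+R$. Consider only these agents. Their chunks correspond by position in the lists.

For two of them, $a$ and $b$, the cores agree and the states have equal utilities to their respective holders. Let $X$ be the state of $a$. Applying~\eqref{eq:core} to $b$, we see that~\eqref{eq:help} follows from
\begin{equation}\label{eq:enough}
\sum_{g\in S}u_b(D_a(g))\ge u_a(X).
\end{equation}

\paragraph{Two agents with equal addresses.}
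Suppose that two agents have the same addresses on all chunks of their states. Then $S=X$ satisfies~\eqref{eq:enough} by Lemma~\ref{lem:compare}, and it leaves the state $X^a_{i+1}$. This always applies if the states meet fewer than $2R$ grades, since labels and origins determine addresses.

\paragraph{Choosing a pair.}
Otherwise there are tuning sets, and the address vectors of the $N'$ ordinary chunks of the states are distinct. Take the two agents provided by Lemma~\ref{lem:balanced}. Let $s$, $s'$, and $\tau$ be the common sizes of their states, next bodies, and tuning sets. The ordering of the bodies gives $s\le s'+1/q^2$.

Call an ordinary chunk of $a$, in either her state or her next body, \emph{available} if its address is at most that of the corresponding chunk of $b$. Call it \emph{profitable} if the inequality is strict. We can name the two agents $a$ and $b$ so that the available chunks have total size at least
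\begin{equation}\label{eq:half}
\frac{s+s'-\tau}2\ge s-\frac\tau2-\frac1q.
\end{equation}
With either naming, the state $X$ of $a$ has at least $4q$ profitable chunks and at least $N'/200$ available chunks.

\paragraph{Choosing the items.}
Put into $S$ the $q$ smallest profitable chunks of $X$ and the $\lfloor N'/800\rfloor$ smallest available chunks of $X$. Each collection has size at most $s/4$. Thus $s_a(S)\le s/2\le s-\tau/2$.

Add available chunks for as long as one fits under the bound $s-\tau/2$. By~\eqref{eq:half}, and because chunks have size at most $1/q$, we end with
\[
\tau/2\le s-s_a(S)\le\tau/2+1/q.
\]
By Lemma~\ref{lem:tuning}, adding a subset of $\mathcal T$ brings the size into $[s-1/q^2,s]$ for goods, or into $[s,s+1/q^2]$ for chores. In both cases,
\begin{equation}\label{eq:tuned}
u_a(X)-1/q^2\le u_a(S)\le u_a(X).
\end{equation}

By Lemma~\ref{lem:compare}, agent $b$ loses nothing on any chunk in $S$, and she gains at least $q\eps=1/q^2$ on the profitable ones. This proves~\eqref{eq:enough}. By~\eqref{eq:tuned}, the remainder $(X\cup X^a_{i+1})\setminus S$ has the utility required of a state of stage $i+1$. Its number of chunks is at most
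\[
\tfrac{799}{800}(N+R)+1+R+N_0\le N.
\]
Thus $b$ can help $a$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Each retained agent $a$ independently tries to build an allocation, starting from the state $X^a_1$. At stage $i<k$ she chooses an agent who can help her and whom she has not used before, and moves to the resulting state. If there is no such agent, she drops out.

We claim that fewer than $(2k+1)2^B$ agents drop out at any one stage. Otherwise, join two of them whenever one has already used the other. This graph has average degree at most $2k$, so it has an independent set of $2^B$ agents. By Lemma~\ref{lem:help}, one of these can help another, a contradiction.

For large enough $C$, we have $k(2k+1)2^B<n/(2k+1)^2$. Hence some agent $a$ reaches stage $k$. Give her $i$th helper the non-medium items of her $i$th bundle, together with the images under $\phi_a$ of its donor and of the set $S$ chosen at stage $i$. Treat $a$ herself in the same way, using bundle $k$ and her final state. This allocates every item exactly once. By Lemma~\ref{lem:deadlines}, \eqref{eq:core}, and~\eqref{eq:help}, each of the $k$ recipients has utility at least $\sigma-7\eps$. Undoing the rounding can only increase utilities.
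\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Put $L=\log n/\log\log n$ and $q_0=c\min\{L^{2/3},L/w\}$, for a small constant $c>0$. If $q_0<4$, the claimed bound is at least a positive constant, and there is nothing to prove. Otherwise let $q$ be the largest power of $4$ not exceeding $q_0$. Then $\sqrt d+qw\le2cL$ and $\log(dw)\le3\log\log n$. For $c\le1/(6C)$, Proposition~\ref{prop:cube} gives
\[
\delta(n,k)\le7/q^3=O\bigl(L^{-2}+(w/L)^3\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{ARSW17}

\bibitem[ARSW17]{ARSW17}
H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh.
Algorithms for max-min share fair allocation of indivisible chores.
\emph{AAAI}, 2017.

\bibitem[Asy26]{EGMMS26}
\emph{Asymptotically optimal epistemic groupwise maximin share allocations}.
arXiv:2612.47461.

\bibitem[BF81]{BF81}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Applied Mathematics} 3(1), 1981.

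\bibitem[BL16]{BL16}
S.~Bouveret and M.~Lema\^itre.
Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
\emph{Autonomous Agents and Multi-Agent Systems} 30(2), 2016.

\bibitem[Bud11]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy} 119(6), 2011.

\bibitem[EG26]{EG26}
T.~Ezra and T.~Garbuz.
Improved impossibility bounds for maximin share allocations.
arXiv:2609.15085, 2026.

\bibitem[Fei26]{Fei26}
U.~Feige.
On MMS allocations with few items.
arXiv:2610.06125, 2026.

\bibitem[FG26a]{FG26a}
U.~Feige and V.~Grinberg.
Almost-MMS allocations with small agent redundancy.
arXiv:2611.05360, 2026.

\bibitem[FG26b]{FG26b}
U.~Feige and V.~Grinberg.
Approximate MMS allocations for large number of agents.
arXiv:2611.33051, 2026.

\bibitem[FG26c]{FG26c}
U.~Feige and V.~Grinberg.
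Asymptotic inapproximability bounds for MMS allocations.
arXiv:2612.06238, 2026.

\bibitem[FST21]{FST21}
U.~Feige, A.~Sapir, and L.~Tauber.
A tight negative example for MMS fair allocations.
\emph{WINE}, 2021.

\bibitem[Hum23]{Hum23}
H.~Hummel.
On lower bounds for maximin share guarantees.
\emph{IJCAI}, 2023.

\bibitem[KLS12]{KLS12}
T.~Kir\'aly, L.~C.~Lau, and M.~Singh.
Degree bounded matroids and submodular flows.
\emph{Combinatorica} 32(6), 2012.

\bibitem[KPW18]{KPW18}
D.~Kurokawa, A.~D.~Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM} 65(2), 2018.

\bibitem[LLT+26]{LLT26}
Z.~Lin, S.~Liu, B.~Tao, X.~Wu, and Y.~Zhang.
$(1-\varepsilon)$-MMS allocations.
arXiv:2611.33052, 2026.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
\emph{SODA}, 2012.

\end{thebibliography}

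\appendix
\section{Missing Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
(a) Give the root a triple of level $0$. Inductively, $2^{i-1}$ triples of one kind remain at level $i-1$. Combine each of them with two level-$i$ triples of that kind. These nine pieces can be regrouped into three triples with levels $(i-1,i,i)$. This fills the links of step $i$ and leaves the $2^i$ triples of the other kind at level $i$. The terminals take what remains at level $\ell$. Changing the kind at the root changes the kind at the terminals.

(b) We show inductively that the root and the links of steps less than $i$ hold all the pieces of levels below $i-1$, the level-$(i-1)$ pieces of one kind, and nothing else. This is true for $i=1$. A link of step $i$ has level sum less than $3i$, so it holds one of the $3\cdot2^{i-1}$ remaining pieces of level $i-1$. By counting, it holds exactly one. Its other two pieces must then have level $i$ and the same kind. These links therefore exhaust that kind at level $i$. After step $\ell$, only the other kind of level $\ell$ remains.
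\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tuning}]
Sort the numbers, and divide them into runs of $8q$, indexed by $j=0,\dots,\log(4q)$. Divide run $j$ into groups of $2^{j+1}$ consecutive numbers, and within each group pair the numbers that are $2^j$ positions apart. This gives $4q$ pairs. A gap between consecutive numbers lies within at most $2^j$ pairs, so the differences of the pairs sum to at most $2^j/q$.

Keep the $2q$ pairs with the smallest differences. Each kept difference is at most $2^{j-1}/q^2$, and their sum is at least $2q\cdot2^j\eps=2^{j+1}/q^2$. List all kept differences, run by run. Each is at most $1/q^2$ plus the sum of its predecessors. By induction, consecutive subset sums of this list differ by at most $1/q^2$. The last run shows that its total $\Sigma$ is at least $8/q$.

Let $\mathcal T$ be the union of the kept pairs. Choosing one number from each pair gives $(\tau-\Sigma)/2$ plus an arbitrary subset sum of the differences. The claim follows.
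\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
We find a large subfamily whose coordinates are weakly correlated, by an entropy argument related to correlation rounding~\cite{RT12}. Write $\mathrm H$ and $\mathrm I$ for entropy and mutual information in bits. For a nonempty subfamily $S$ and uniform $z\in S$, let $\nu(S)$ be the number of nonconstant coordinates, and let $h(S)=\sum_i\mathrm H(z_i)\le w\nu(S)$. Choose $S$ to maximize
\[
\Psi(S)=\log|S|-5\nu(S)-1000w\ln(1+h(S)).
\]
For large enough $C'$, comparison with the whole family gives $\log|S|\ge\Psi(S)\ge800qw$. The vectors are distinct, so $\nu:=\nu(S)\ge800q$.

Let $\beta:S\to\{0,1\}$ be any function, and let $S_\beta$ be the fiber containing a uniform $z\in S$. Maximality of $S$ and concavity of $\ln$ give
\[
0\ge\mathbb E\Psi(S_\beta)-\Psi(S)\ge-\mathrm H(\beta)+5\,\mathbb E[\nu-\nu(S_\beta)]+\frac{1000w}{1+h(S)}\sum_i\mathrm I(z_i;\beta).
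\]
As $\mathrm H(\beta)\le1$ and $1+h(S)\le2w\nu$, it follows that
\begin{equation}\label{eq:entropy}
\mathbb E[\nu-\nu(S_\beta)]\le\frac15,\qquad\sum_i\mathrm I(z_i;\beta)\le\frac\nu{500}.
\end{equation}

From now on consider only nonconstant coordinates. The first inequality, applied to $\beta=\ind[z_i=v]$, shows that no value of $z_i$ has probability above $1/5$. We can therefore choose a threshold $\theta_i$ such that $\beta_i=\ind[z_i>\theta_i]$ takes each of its values with probability at least $2/5$.

By the second inequality in~\eqref{eq:entropy}, for each $j$ at least half of the coordinates $i$ satisfy $\mathrm I(\beta_i;\beta_j)\le1/250$. For such $i,j$, Pinsker's inequality shows that $(\beta_i,\beta_j)$ is within total variation distance $0.06$ of the product of its marginals. Each of its four outcomes thus has probability at least $0.1$. For independent uniform $z,z'\in S$, the event that $z_i<z'_i$ and $z_j>z'_j$ has probability at least $1/100$. Summing over $i,j$, we find $z,z'$ with
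\[
|\{i:z_i<z'_i\}|\cdot|\{j:z_j>z'_j\}|\ge\nu^2/200.
\]
Each factor is at most $\nu$, so each is at least $\nu/200\ge\max\{4q,d_H(z,z')/200\}$.
\end{proof}

\end{document}
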